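\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\def\D{{\cal D}}
\def\E{{\mathbb E}}

\title{Upper bounds for Condorcet domains,\\ general and of tiling type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of linear orders is a Condorcet domain (CD) if majority voting over it
never produces a cycle. We show that the size of any CD on $n$ alternatives is
at most the $n$th Motzkin number, and hence less than $3^n$. For peak-pit
domains we lower the bound to $2.82^n$, and for CDs of tiling type to $2.36^n$.
The last estimate improves the known bound $O(2.461^n)$. It implies that there
are at most $2^{0.6194n^2}$ simple arrangements of $n$ pseudo-lines.
\end{abstract}

\section{Introduction}

Majority voting is free of cycles as long as the voters take their preferences
from a \emph{Condorcet domain} (CD). It is an old question how large such a
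domain can be. Let $f(n)$ denote the maximum size of a CD on $n$ alternatives,
and $h(n)$ the maximum size of a \emph{peak-pit} domain, that is, one in which
every triple of alternatives has a member that is never first or a member that
is never last.

Danilov, Karzanov and Koshevoy~\cite{DKK} proved that the maximal peak-pit
domains containing two opposite orders are the domains \emph{of tiling type}:
their orders are the monotone paths in a rhombus tiling. This turned
conjectures of Fishburn, of Monjardet, and of Galambos and Reiner into a single
statement about the maximum size $\gamma_n$ of a tiling CD, which they refuted.
The growth of the three quantities $\gamma_n\le h(n)\le f(n)$ has remained open.

Knuth~\cite{Knuth} studied $\gamma_n$ in the language of pseudo-lines and showed
that $\gamma_n\le3^n$. Felsner and Valtr~\cite{FV} obtained $O(2.487^n)$.
Dallant~\cite{Dal} gave a computer-assisted proof of $O(2.461^n)$, together with
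a construction of size $\Omega(2.083^n)$. Much less is known without the tiling
structure. Karpov, Markstr\"om, Moros, Riis and Zhou~\cite{Spin} recently built
peak-pit domains of size $\Omega(2.2348^n)$. The general upper bound is due to
Raz~\cite{Raz} and reads $f(n)\le C^n$, with an implicit constant $C$.

In this paper we improve the upper bounds for all three classes. For every $n$,
$$
f(n)\le M_n<3^n,\qquad h(n)\le(31/11)^{n-1}<2.82^n,\qquad \gamma_n\le2.36^n,
$$
where $M_n$ is the Motzkin number (Theorems~1, 2 and~3). The first bound needs no
hypothesis on the domain; it comes from an explicit encoding of its orders. The
third also improves the upper bound on the number of pseudo-line arrangements.
All computations can be checked by hand. We do not determine the exact growth
rates, and Section~\ref{sec:conj} says what is left open. The earlier ideas that
we use are described in the Appendix.

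\section{Condorcet domains and inversions}\label{sec:inv}

A linear order on $[n]=\{1,\ldots,n\}$ is written as a word, and $\alpha$ stands
for $12\ldots n$. A pair $(i,j)$ with $i<j$ is an \emph{inversion} of an order
$\sigma$ if $j$ precedes $i$ in $\sigma$. The set $Inv(\sigma)$ of inversions
determines $\sigma$.

A nonempty set $\D$ of linear orders is a CD if no three of its members restrict
to $xyz$, $yzx$, $zxy$ on some triple. The six orders of a triple split into two
such cyclic sets, so
\begin{itemize}
\item[($\ast$)] \emph{a CD has at most four restrictions to any triple.}
\end{itemize}
After renaming the alternatives, we always assume that $\alpha\in\D$. In
contrast to~\cite{DKK}, the reverse of $\alpha$ need not belong to $\D$.

Take three members of a CD. If a majority of them put $x$ before $y$ and a
majority put $y$ before $z$, then one of them restricts to $xyz$. Hence their
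majority relation has no 3-cycle and is a linear order. Moreover, on each triple
this order agrees with one of the three members, so adding it to the domain
creates no new restriction to a triple. We call a CD \emph{closed} if it
contains the majority order of any three of its members. Thus an inclusion-wise
maximal CD is closed, and so is an inclusion-wise maximal peak-pit domain.
\medskip

\textbf{Definitions.} Let $\D$ be a closed CD, and consider the pairs inverted
by at least one member of $\D$. Write $p\preceq q$ if every member that inverts
$q$ also inverts $p$. This is a preorder, and its equivalence classes are called
simply \emph{classes}. For $\sigma\in\D$, the set $Inv(\sigma)$ is a lower set
of $\preceq$, and in particular a union of classes. We denote by $K(\sigma)$ the
set of maximal classes of $Inv(\sigma)$. Clearly $K(\sigma)$ determines
$\sigma$.
\medskip

\textbf{Proposition 1.} {\em Let $\D$ be a closed CD and $\sigma\in\D$. Then
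every lower set contained in $Inv(\sigma)$ is the inversion set of a member of
$\D$.}
\medskip

\emph{Proof.} The majority order of $\alpha,\tau,\tau'$ has inversion set
$Inv(\tau)\cap Inv(\tau')$. The set $\{p\colon p\preceq q\}$ is the intersection
of all $Inv(\tau)$, $\tau\in\D$, that contain $q$. So it is the inversion set of
a member. If $Inv(\tau)$ and $Inv(\tau')$ lie in $Inv(\sigma)$, then the
majority order of $\sigma,\tau,\tau'$ has inversion set
$Inv(\tau)\cup Inv(\tau')$. Every nonempty lower set is a union of sets
$\{p\colon p\preceq q\}$, and the empty one is $Inv(\alpha)$. \hfill$\Box$
\medskip

We will use this in two ways. Removing some classes of $K(\sigma)$ from
$Inv(\sigma)$ leaves the inversion set of a member. Also, every subset of
$K(\sigma)$ equals $K(\sigma')$ for some $\sigma'\in\D$.

\section{Condorcet domains and Motzkin words}\label{sec:motz}

A \emph{Motzkin word} of length $n$ is a vector in $\{-1,0,1\}^n$ whose partial
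sums are nonnegative and whose total sum is zero. The number $M_n$ of such words
is $1,2,4,9,21,51,\ldots$ for $n=1,2,\ldots$, and $M_n=O(3^nn^{-3/2})$.
\medskip

\textbf{Theorem 1.} {\em Every Condorcet domain on $n$ alternatives has at most
$M_n$ members.}
\medskip

The proof rests on the following lemma, which involves only five orders.
\medskip

\textbf{Lemma 1.} {\em Let $\alpha,\rho,\sigma,\rho',\sigma'$ belong to a CD,
with $Inv(\rho)\subseteq Inv(\sigma)$ and $Inv(\rho')\subseteq Inv(\sigma')$.
Suppose that the sets $E=Inv(\sigma)\setminus Inv(\rho)$ and
$E'=Inv(\sigma')\setminus Inv(\rho')$ are disjoint. Draw an arc $i\to j$ for each
$(i,j)\in E$, and an arc $j\to i$ for each $(i,j)\in E'$. Then the resulting
digraph has no directed cycle.}
\medskip

\emph{Proof.} Suppose otherwise and take a shortest directed cycle. No pair
carries two arcs, so the cycle has at least three vertices, and it has no chord.
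If $(i,j),(j,k)\in E$, then $\rho$ restricts to $ijk$ and $\sigma$ to $kji$,
whence $(i,k)\in E$. The same holds for $E'$. Therefore the arcs of the cycle
come alternately from $E$ and $E'$. Its $2r$ vertices, $r\ge2$, are alternately
\emph{low} (smaller than both neighbours) and \emph{high}.

Restrict the five orders to these vertices. Each of $E,E'$ becomes a perfect
matching between low and high vertices. The two members of a pair in $E$ are now
adjacent in $\rho$, since a vertex between them would change its order with one
of them on passing to $\sigma$. Thus $\rho=P_1\ldots P_r$, where each $P_s$ is a
pair of $E$ with its low vertex first, and $\sigma$ is obtained by reversing
each $P_s$. Similarly $\rho'=P'_1\ldots P'_r$, and $\sigma'$ is obtained by
reversing each $P'_t$.

For $0\le s,t\le r$, let $W(s,t)$ be the number of high vertices minus the
number of low vertices in
$$
(P_1\cup\ldots\cup P_s)\cap(P'_1\cup\ldots\cup P'_t).
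$$
The two vertices of $P_1$ lie in different pairs $P'_t$, so $W$ is not
identically zero. Reversing all five orders and renaming each $i$ as $n+1-i$
preserves the hypotheses and exchanges low and high vertices. It replaces
$W(s,t)$ by $-W(r-s,r-t)$. So we may assume that the maximum of $W$ is positive.

Choose a point $(s,t)$ of maximum with $s+t$ least. Then $s,t\ge1$; write
$P_s=ab$ and $P'_t=a'b'$. Since $W(s,t)>W(s-1,t)$, the set
$P'_1\cup\ldots\cup P'_t$ contains $b$ but not $a$. Likewise
$P_1\cup\ldots\cup P_s$ contains $b'$ but not $a'$. In particular $a\ne a'$.

If $b=b'$, then $\rho,\sigma,\rho',\sigma'$ restrict to $aba'$, $baa'$, $a'ba$,
$ba'a$, respectively. The restriction of $\alpha$ to this triple ends with $b$.
These are five different orders, contrary to~($\ast$).

If $b\ne b'$, then $\rho$ restricts to $b'aba'$ and $\rho'$ restricts to
$ba'b'a$. The majority of $\alpha,\rho,\rho'$ puts $a$ before $b$, $b$ before
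$a'$, $a'$ before $b'$, and $b'$ before $a$. This is impossible for a linear
order. \hfill$\Box$
\medskip

\emph{Proof of Theorem 1.} We may assume that $\D$ is maximal, and hence closed.
In each class fix a pair $(i,j)$ with $j-i$ least, and call it the \emph{mark}
of the class. For $\sigma\in\D$ put
$$
\mu(\sigma)=\sum({\bf e}_i-{\bf e}_j)\in{\mathbb Z}^n,
$$
where ${\bf e}_i$ is the $i$th unit vector and the sum is over the marks $(i,j)$
of the classes in $K(\sigma)$.

First we show that $\mu(\sigma)$ is a Motzkin word. The conditions on the sums
hold because $i<j$ in every mark. It remains to see that the marks of two
classes $H\ne H'$ in $K(\sigma)$ share neither their left ends nor their right
ends. By Proposition~1, there are orders $\tau,\tau'$ with
$Inv(\tau)=Inv(\sigma)\setminus H'$ and $Inv(\tau')=Inv(\sigma)\setminus H$.
Note that $Inv(\tau')\setminus Inv(\tau)=H'$. Let $i<j<k$, and suppose that
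$(i,k)$ is the mark of $H'$. If $(i,j)\in H$, then $\tau,\tau'$ restrict to
$jik$, $kij$, so $(j,k)\in H'$. If $(j,k)\in H$, then they restrict to $ikj$,
$jki$, so $(i,j)\in H'$. Either conclusion contradicts the choice of the mark.

Next we show that $\mu$ is injective. Suppose that $\sigma\ne\sigma'$ and
$\mu(\sigma)=\mu(\sigma')$. Let $E$ be the union of the classes in
$K(\sigma)\setminus K(\sigma')$, and $E'$ the union of those in
$K(\sigma')\setminus K(\sigma)$. These sets are disjoint and not both empty.
Proposition~1 supplies orders $\rho,\rho'$ as in Lemma~1. The common classes
cancel in the equality $\mu(\sigma)=\mu(\sigma')$. What remains says that the
arcs given by the marks in $E\cup E'$ form a digraph in which every vertex has
equal in-degree and out-degree. This digraph has an arc, so it has a directed
cycle, contrary to Lemma~1. \hfill$\Box$
\medskip

\textbf{Example.} The domain $\{123,132,231,321\}$ has the classes $\{(2,3)\}$
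and $\{(1,2),(1,3)\}$, with marks $(2,3)$ and $(1,2)$. Its four orders receive
the words $(0,0,0)$, $(0,1,-1)$, $(1,-1,0)$, $(1,0,-1)$. The bound of Theorem~1
is attained for $n\le4$, whereas $f(5)=20$ and $M_5=21$ (see~\cite{Fish}).

\section{Peak-pit domains}\label{sec:pp}

In this section we show that the base 3 can be lowered for peak-pit domains.
\medskip

\textbf{Theorem 2.} {\em For $n\ge2$, one has $h(n)\le\frac{31}{11}\,h(n-1)$.}
\medskip

Let $\D$ be an inclusion-wise maximal peak-pit domain. We need three of its
properties; the first is a form of the connectedness theorem of Li~\cite{Li}.
\medskip

\textbf{Proposition 2.} (i) {\em Each class consists of a single pair.}

(ii) {\em The pairs in $K(\sigma)$ are disjoint, and each occupies two adjacent
places in $\sigma$.}

(iii) {\em The set of alternatives preceding a pair $p$ is the same in all
orders $\sigma$ with $p\in K(\sigma)$.}
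\medskip

\emph{Proof.} (i) Adjacent transpositions arrange the six orders of a triple in
a hexagon. The peak-pit condition means that the restrictions of $\D$ lie among
four consecutive vertices of this hexagon.

Given a class $H$, Proposition~1 provides $\rho,\sigma\in\D$ that differ exactly
on $H$. Some pair $p\in H$ is adjacent in $\rho$. Let $\pi$ be obtained from
$\rho$ by swapping $p$. Consider a triple on which $\pi$ differs from both
$\rho$ and $\sigma$. If $\rho$ and $\sigma$ are at distance two in the hexagon,
then $\pi$ lies between them. If they are opposite, then all three pairs belong
to $H$, so $\D$ has no other restriction to this triple. In both cases adding
$\pi$ preserves the peak-pit condition. By maximality $\pi\in\D$, and hence
$H=\{p\}$.

(ii) Reversing any one or two pairs of $K(\sigma)$, and nothing else, turns
$\sigma$ into a linear order. For one pair this forces adjacency, and for two
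pairs it forces disjointness.

(iii) Otherwise some triple has the restrictions $zxy$, $zyx$, $xyz$, $yxz$.
Then each of its members is sometimes first and sometimes last. \hfill$\Box$
\medskip

\emph{Proof of Theorem 2.} Let $|\D|=h(n)$. Write each $\sigma\in\D$ as
$$
\sigma=G_0\,p_1\,G_1\ldots p_m\,G_m,\qquad K(\sigma)=\{p_1,\ldots,p_m\}.
$$
We call the possibly empty words $G_i$ the \emph{gaps} of $\sigma$, and denote
their lengths by $g_i$. The symbol $\E$ means the average over $\D$.

Fix an alternative $x$. For two different members of $\D$, one of them, say
$\sigma$, has a pair in $K(\sigma)$ that the other does not invert. Hence the
orders in which $x$ lies in a gap remain different when $x$ is deleted. There
are at most $h(n-1)$ of them. Summing over $x$, we get
\begin{equation}\label{eq:del}
h(n)\,\E(n-2m)\le n\,h(n-1).
\end{equation}
It suffices to prove that $\E(n-2m)\ge1.1\,\E m$, for then
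$\E(n-2m)\ge\frac{11}{31}n$.

To $\sigma$ and $p_i$ associate the order $\sigma'$ with
$K(\sigma')=K(\sigma)\setminus\{p_i\}$. By Proposition~2(iii), the alternatives
of $G_{i-1}p_iG_i$ form a gap $U$ of $\sigma'$, of length $r=g_{i-1}+g_i+2$. We
say that $(\sigma,p_i)$ is a \emph{splitting} of this gap, of \emph{type}
$(g_{i-1},g_i)$. For fixed $\sigma'$ and $U$, a splitting is determined by its
pair $p_i\subseteq U$. So there are at most $\binom r2$ splittings.

At most $r$ of them have type $(0,r-2)$ or $(r-2,0)$. Indeed, let $F$ (resp.\
$L$) consist of the alternatives that are first (resp.\ last) in some
restriction of $\D$ to $U$. The peak-pit condition gives $|F\cap L|\le2$. The
pairs of the splittings of type $(0,r-2)$ lie in $F$. No two of them have the
form $(a,b),(a',b)$, since the restrictions $aba'$, $baa'$, $a'ba$, $ba'a$ and
that of $\alpha$ would violate~($\ast$). So there are at most $|F|-1$ such
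pairs. Symmetrically, there are at most $|L|-1$ splittings of type $(r-2,0)$.
Finally, $|F|+|L|-2\le r$.

Define a function $u$ by
$$
\begin{array}{c|cccccccc}
r&0&1&2&3&4&5&6&\ge7\\ \hline
u(r)&1.1&0.1&0.2&-0.1&-0.1&-0.65&-0.1&-1.1
\end{array}
$$
and give a splitting of type $(a,b)$ the weight
$\psi(a,b)=\max\{0,\frac12(u(a)+u(b))\}$. We claim that the splittings of a gap
of length $r$ have total weight at most
$$
R(r)=r-1.1+u(r).
$$
This is immediate for $r\le2$. For $r\ge11$ all the weights vanish. For the
remaining $r$, let $\psi_r$ be the largest $\psi(a,b)$ with $a,b\ge1$ and
$a+b=r-2$, and put $\psi_3=0$. By the two counts above, the total weight is at
most
$$
C(r)=\binom r2\psi_r+r\max\{0,\psi(0,r-2)-\psi_r\}.
$$
The claim now follows from the table
$$
\begin{array}{c|cccccccc}
r&3&4&5&6&7&8&9&10\\ \hline
\psi(0,r-2)&0.6&0.65&0.5&0.5&0.225&0.5&0&0\\
\psi_r&0&0.1&0.15&0.2&0.05&0.05&0&0.05\\
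C(r)&1.8&2.8&3.25&4.8&2.275&5&0&2.25\\
R(r)&1.8&2.8&3.25&4.8&4.8&5.8&6.8&7.8
\end{array}
$$
Summing over all gaps of all orders, and using $u\le1.1$, we obtain
$$
\E\sum_{i=0}^mR(g_i)\ \ge\ \E\sum_{i=1}^m\psi(g_{i-1},g_i)\ \ge\
\E\sum_{i=0}^mu(g_i)-1.1 .
$$
Since $\sum g_i=n-2m$, this gives $\E(n-2m)\ge1.1\,\E m$. \hfill$\Box$

\section{Rhombus tilings and flips}\label{sec:til}

Here we recall tiling CDs and collect three inequalities for the average
behaviour of their members.
\medskip

A. We use the terminology and the elementary facts of~\cite[Sections~4
and~5]{DKK}. The zonogon $Z_n$ is the sum of the segments $[0,\xi_i]$, where
$\xi_1,\ldots,\xi_n$ are unit vectors arranged clockwise in the open upper
half-plane. A \emph{tiling} $T$ is an edge-to-edge subdivision of $Z_n$ into
translates of the rhombi $[0,\xi_i]+[0,\xi_j]$. It has exactly one tile for each
pair $i<j$. Edges are directed upward, and an edge parallel to $\xi_x$ has
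\emph{color} $x$. The edges of color $x$ and the tiles containing them form a
single strip, the \emph{$x$-track}.

A \emph{snake} is a directed path from the bottom of $Z_n$ to its top. Its
colors spell a linear order. The set $\Sigma(T)$ of these orders is a
\emph{tiling CD}, and $\gamma_n=\max_T|\Sigma(T)|$. We identify a vertex with
the set of colors on any directed path from the bottom to it. An order belongs
to $\Sigma(T)$ if and only if all its initial segments are vertices. Deleting a
color maps $\Sigma(T)$ into a tiling CD on $n-1$ alternatives.

The edges leaving a vertex $v$ are its \emph{exits}, and those arriving at $v$
are its \emph{entrances}. Two consecutive exits are the lower edges of a tile.
Let $d(v)$ be the number of exits. If $d(v)=1$, the exit is called
\emph{unique}. Otherwise the leftmost and the rightmost are \emph{side} exits,
and the others are \emph{middle} exits. The number of middle exits is
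$k(v)=\max\{d(v)-2,0\}$. Entrances are classified in the same way.

A middle exit is a lower edge of two tiles. Therefore
\begin{itemize}
\item[($\ast\ast$)] \emph{a middle exit is the unique entrance of its head, and
this head has at least two exits. Symmetrically, a middle entrance is the unique
exit of its tail.}
\end{itemize}
We call an edge $e$ from $v$ to $v'$ \emph{short} if $d(v)\ge3$ and $d(v')=1$.
By~($\ast\ast$), a short edge is a side exit. Put $\chi(e)=1$ if $e$ is short,
and $\chi(e)=0$ otherwise.

Let $S=(v_0,e_1,v_1,\ldots,e_n,v_n)$ be a snake. A position $i\in[n-1]$ is
\emph{flippable} if $e_i$ and $e_{i+1}$ lie on a common tile. Equivalently,
swapping their colors gives another member of $\Sigma(T)$. The \emph{flip} at
$i$ replaces $e_i,v_i,e_{i+1}$ by the other side $e'_i,v'_i,e'_{i+1}$ of this
tile. It is an involution on the set of snakes for which $i$ is flippable. Let
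$Fl(S)$ be the set of flippable positions. From now on, $\E$ means the average
over all snakes of $T$.
\medskip

B. Put $N(S)=n-|Fl(S)|$. Let $a(S)$ and $b(S)$ be the numbers of edges of $S$
that are middle exits and unique exits, respectively.
\medskip

\textbf{Lemma 2.} (i) {\em $|\Sigma(T)|\cdot\E N\le n\gamma_{n-1}$ for $n\ge2$.}

(ii) {\em $\E a\le\E b$ holds for $T$ or for its image under a half-turn.}
\medskip

\emph{Proof.} (i) Suppose that two snakes differ only in the place of a color
$x$. Take the one in which $x$ comes earlier, and move $x$ one step later. Every
initial segment of the new order is a vertex of one of the two snakes, so this
move is a flip. Hence the snakes in which $x$ cannot be moved later by a flip
remain different when $x$ is deleted. There are at most $\gamma_{n-1}$ of them.
Now sum over $x$.

(ii) Let $a^*,b^*$ count the middle and the unique entrances on a snake.
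By~($\ast\ast$), $a\le b^*$ and $a^*\le b$, so $\E(a-b)+\E(a^*-b^*)\le0$. A
half-turn exchanges the two summands. \hfill$\Box$
\medskip

C. Knuth observed that $\sum_ik(v_i)\le n$ for every snake. We strengthen this
by also counting the vertices that are one flip away. Define
$$
t(S)=\sum_{i=0}^{n-1}k(v_i)+\sum_{i\in Fl(S)}\bigl(k(v_i)-\chi(e_{i+1})\bigr).
$$

\textbf{Lemma 3.} $\E t\le n$.
\medskip

\emph{Proof.} List the tails of the edges of color $x$ in their order along the
$x$-track. Each step of this list adds or removes one color, and no color is
involved twice. The tail of a middle exit is contained in both of its neighbours
in the list. So if two vertices $v\ne v'$ have middle exits of color $x$, then
the part of the list leading from $v$ to $v'$ starts with an addition and ends
with a removal. In particular, neither of $v,v'$ contains the other.

Fix a snake $S$. Consider the middle exits at all the vertices $v_i$ and at the
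vertices $v'_i$, $i\in Fl(S)$. The only incomparable pairs among these vertices
are $\{v_i,v'_i\}$ and $\{v'_{i-1},v'_i\}$. Suppose that such a pair
$\{v,v'_i\}$ has middle exits of the same color $x$. In both cases
$|v\setminus v'_i|=1$ and $v\cup v'_i=v_{i+1}$. Thus the list ascends from $v$
to $v_{i+1}$ and then makes one descent to $v'_i$. Consequently the edge of
color $x$ leaving $v_{i+1}$ is an upper edge of two tiles. It is a middle
entrance, and so it is the unique exit of $v_{i+1}$. This shows that $e'_{i+1}$
is short and that $x$ is determined by $i$.

Hence, after discarding at most $\chi(e'_{i+1})$ exits at each $v'_i$, the
remaining middle exits have different colors. We obtain
$$
\sum_{i=0}^{n-1}k(v_i)+\sum_{i\in Fl(S)}\bigl(k(v'_i)-\chi(e'_{i+1})\bigr)\le n .
$$
Since each flip is an involution, removing the primes does not change the
average of the left-hand side. \hfill$\Box$

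\section{The size of tiling CDs}\label{sec:size}

We now combine the inequalities of Section~\ref{sec:til}.
\medskip

\textbf{Theorem 3.} {\em For every $n$, one has $\gamma_n\le2.36^n$.}
\medskip

\emph{Proof.} We use induction on $n$, starting from $\gamma_1=1$. Let $T$ be a
tiling of $Z_n$, $n\ge2$. If $|\Sigma(T)|\le2.36\,\gamma_{n-1}$, we are done.
Otherwise, by Lemmas~2 and~3, we may assume that
\begin{equation}\label{eq:av}
\E N\le n/2.36,\qquad \E a\le\E b,\qquad \E t\le n .
\end{equation}
Put $s(S)=\sum\bigl(\chi(e_i)-\chi(e'_i)\bigr)$, the sum being over
$i\in Fl(S)$. Applying the flips, we see that $\E s=0$. Let $\theta=1.192$, and
give each snake the weight
$$
w(S)=(2/3)^{N(S)+s(S)}\,(3/5)^{a(S)-b(S)}\,\theta^{-t(S)} .
$$
We will prove that
\begin{equation}\label{eq:w}
\sum_Sw(S)\le(5/3)^n .
\end{equation}
This suffices. By~(\ref{eq:av}), the geometric mean of the weights is at least
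$(2/3)^{n/2.36}\theta^{-n}$, and hence so is their arithmetic mean. Then
$$
|\Sigma(T)|^{1/n}\le\tfrac53\,\theta\,(3/2)^{1/2.36}=2.359\ldots<2.36 .
$$

To prove~(\ref{eq:w}), we factor the weight along the snake. Let $e$ be an
entrance and $e^+$ an exit of a vertex $v$, and write $k=k(v)$. We say that
$e^+$ \emph{closes} $e$ if the two edges lie on a common tile. In this case put
$\kappa=3/2$ if the lower edge of the tile other than $e$ is short, and
$\kappa=1$ otherwise. Let $w(e,e^+)$ be the product of three factors:
\begin{itemize}
\item $\theta^{-k}$;
\item $\kappa\,\theta^{\chi(e^+)-k}$ if $e^+$ closes $e$, and $2/3$ otherwise;
\item $3/5$ if $e^+$ is a middle exit, $5/3$ if it is a unique exit, $2/3$ if it
is short, and 1 otherwise.
\end{itemize}
Attach to the bottom vertex a formal entrance $e_0$, closed by no edge. If $e_i$
is short, then $i$ is flippable. It follows that
$w(S)=\prod_{i=1}^nw(e_{i-1},e_i)$.

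The edges closing $e$ correspond to the tiles having $e$ as a lower edge. If $e$
is a unique exit, there are none. If $e$ is a side exit, there is one; it is not
a middle exit, and it has $\kappa=1$. If $e$ is a middle exit, it is closed by
the two side exits of its head, with some values $\kappa_1,\kappa_2$. Put
$\varphi(e)=\frac35(\kappa_1+\kappa_2)$ in the last case, and $\varphi(e)=1$ for
all other edges, including $e_0$. We claim that
\begin{equation}\label{eq:loc}
\sum_{e^+}w(e,e^+)\,\varphi(e^+)\le\tfrac53\,\varphi(e)
\end{equation}
whenever the head $v$ of $e$ is not the top; the sum is over the exits of $v$.
The last edge of a snake has $\varphi=1$ by~($\ast\ast$), so $n$ applications
of~(\ref{eq:loc}) give~(\ref{eq:w}).

If $d(v)=1$, then $e$ is not a middle exit, and the only term in~(\ref{eq:loc})
is at most $5/3$. Let $d(v)=k+2\ge2$, and multiply all terms by $\theta^k$.
Suppose that $j$ of the two side exits are short. Each of them raises one value
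of $\kappa$ for the neighbouring middle exit from 1 to $3/2$. So the middle
exits together contribute
$$
\tfrac23\cdot\tfrac35\cdot\tfrac35\,(2k+j/2)=0.48k+0.12j .
$$
Transfer $0.12$ from this amount to each short exit. A side exit that does not
close $e$ then contributes $\frac23$ or $\frac49+0.12$, hence at most $\frac23$.
A side exit that closes $e$ contributes $\kappa\theta^{-k}$ if it is not short.
If it is short, then $k\ge1$ and it contributes
$\frac23\kappa\theta^{1-k}+0.12$. Both quantities are at most $\kappa A_k$,
where
$$
A_0=1,\qquad A_1=0.839,\qquad A_k=0.704\quad(k\ge2).
$$
Thus, according as $e$ is closed by zero, one or two edges, (\ref{eq:loc})
follows from
\begin{equation}\label{eq:three}
\tfrac43+0.48k\le\tfrac53\theta^k,\qquad
A_k+\tfrac23+0.48k\le\tfrac53\theta^k,\qquad
A_k+0.24k\le\theta^k
\end{equation}
(in the last case we use $\kappa_1+\kappa_2\ge2$). Since $\frac23\le A_k\le1$,
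the second inequality in~(\ref{eq:three}) implies the other two. It is an
equality for $k=0$. For $k=1,2,3$, the numbers $1.986$, $2.34$, $2.82$,
respectively, lie between its two sides. At each further step the left side
grows by $0.48$ and the right side by more than $0.54$. \hfill$\Box$
\medskip

Let $B_n$ be the number of tilings of $Z_n$. It also counts the tiling CDs
$\Sigma(T)$ on $[n]$ and, by planar duality, the simple marked arrangements of
$n$ pseudo-lines. Contracting the $(n+1)$-track in a tiling of $Z_{n+1}$ leaves
a tiling of $Z_n$ with a distinguished snake, and this pair determines the
original tiling. Hence $B_{n+1}\le\gamma_nB_n$ (see~\cite{Knuth,FV}). As
$\log_22.36<1.2388$, we obtain
\medskip

\textbf{Corollary 1.} {\em For every $n$, one has
$B_n\le2.36^{n(n-1)/2}<2^{0.6194n^2}$.}
\medskip

The previous bound was $2^{0.6496n^2}$ for large $n$~\cite{Dal}.

\section{On Fishburn's conjectured bound}\label{sec:conj}

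The three classes of domains are closed under concatenation of orders on
disjoint sets (for tilings, see~\cite[Section~6]{DKK}). So the sequences
$\gamma_n$, $h(n)$, $f(n)$ are supermultiplicative, and their $n$th roots
converge. Together with the constructions in~\cite{Dal,Spin}, our theorems give
$$
2.083\le\lim\gamma_n^{1/n}\le2.36,
$$
$$
2.2348\le\lim h(n)^{1/n}\le31/11,\qquad 2.2348\le\lim f(n)^{1/n}\le3 .
$$

Fishburn~\cite{Fish02} conjectured that $f(n+m)\le f(n+1)f(m+1)$, and noted that
this would give $f(n)<2.591^{n-2}$. Neither Theorem~1 nor Theorem~2 reaches this
value. We also leave open whether the limit for $f$ equals $\sqrt5$
(see~\cite{Spin}), and whether the limit for tiling CDs is strictly smaller than
that for peak-pit domains.

\section*{Appendix}

We indicate here which parts of the proofs come from earlier work.

\subsection*{Knuth, Felsner and Valtr, Dallant}

Snakes are the \emph{cutpaths} of~\cite{Knuth}. Middle exits and the inequality
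$\sum k(v_i)\le n$ are due to Knuth. Felsner and Valtr~\cite{FV} added the
exchange of middle and unique edges under a half-turn, which is our Lemma~2(ii).
Dallant~\cite{Dal} combined their count with the zone theorem. These arguments
rely on inequalities valid for each individual snake. The gain in Theorem~3
comes from relations between different snakes, namely Lemma~2(i), Lemma~3 and
the identity $\E s=0$.

\subsection*{Puppe and Slinko, Postnikov}

Closed CDs are median graphs; see Puppe and Slinko~\cite{PS}. Proposition~1 is
an instance of the standard representation of such graphs by lower
sets~\cite{BC}. The passage from an acyclic digraph to the injectivity of $\mu$
parallels Postnikov's criterion for two simplices of a root polytope to meet in
a common face~\cite[Section~12]{Post}. The point of Lemma~1 is that the
Condorcet property forces this acyclicity. For the special class of
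\emph{coherent} domains, a bound by the Catalan numbers, of order $4^n$ up to a
polynomial factor, was known from pattern avoidance (see~\cite[Section~3]{Spin}).

\subsection*{Santos and Seidel}

Inequality~(\ref{eq:del}) and Lemma~2(i) bound a family by deleting one element
and averaging over the choice of this element. This scheme is familiar from the
enumeration of planar triangulations by Santos and Seidel~\cite{SS}.

\end{document}
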